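# Optimal ratcheting of dividends in a Lévy risk model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the maximization of expected discounted dividends until ruin when the dividend rate is bounded and may never be lowered. For surplus processes with jumps, the value function has so far been characterized as a viscosity solution, and the form of the optimal strategy has been found numerically in examples. We solve the problem for spectrally negative Lévy processes with a completely monotone jump density, provided that the maximal dividend rate does not exceed the mean income per unit of time. For the Cramér–Lundberg model with exponential claims, we solve it for every maximal rate below the premium rate. The value function is a classical solution of the Hamilton–Jacobi–Bellman equation and is expressed through scale functions. The optimal rate is a function of the running maximum of the surplus, given by one smooth increasing curve that is obtained from a scalar differential equation. The main step is to control the value of postponing an increase until after a claim. We do this by means of a skewness inequality for exit times.

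## 1. Introduction and model

Let the surplus of a company be a spectrally negative Lévy process $X$ with $X_0=x\ge 0$ and Laplace exponent
$$
\psi(\theta)=\log \mathbb E\,e^{\theta(X_1-X_0)}=\mu\theta+\frac{\sigma^2}{2}\theta^2+\int_0^\infty(e^{-\theta y}-1+\theta y)\,\nu(y)\,dy ,
$$
where $\int_0^\infty (y\wedge y^2)\nu(y)dy<\infty$ and $\sigma,\nu$ are not both zero. Thus $\mu$ is the mean income per unit of time. We assume throughout that **$\nu$ is completely monotone**. This covers the Cramér–Lundberg model, with or without a Brownian perturbation, when the claims are exponential, hyperexponential, Pareto (Lomax) with finite mean, or Weibull or Gamma with shape parameter at most one. It also covers stable and tempered stable processes with finite mean.

If $X$ has bounded variation, let $p=\mu+\int_0^\infty y\nu(y)dy$ be the premium rate, and put $p=\infty$ otherwise. Fix a discount rate $q>0$ and a maximal dividend rate $\bar c\in(0,p)$. Given an initial rate $c\in[0,\bar c]$, a *ratcheting strategy* is an adapted, right-continuous and non-decreasing process $C$ with values in $[c,\bar c]$. The controlled surplus is $X^C_t=X_t-\int_0^tC_sds$, and its ruin time is $\tau=\inf\{t\ge0:X^C_t<0\}$. We want to find
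$$
V(x,c)=\sup_C J(x;C),\qquad J(x;C)=\mathbb E\Big[\int_0^\tau e^{-qt}C_t\,dt\Big], \tag{1.1}
$$
together with a strategy that attains the supremum.

Without the monotonicity of $C$, this is De Finetti's problem [5] with bounded rates. A threshold strategy is then optimal for exponential claims (Gerber and Shiu [6]), and more generally for completely monotone $\nu$ and $\bar c<p$ (Kyprianou, Loeffen and Pérez [11]). The condition on $\nu$ goes back to Loeffen [12, 13].

According to Albrecher, Azcue and Muler [1], the problem with ratcheting was raised by E. Shiu in 2006. Strategies with a single increase were evaluated by Albrecher, Bäuerle and Bladt [4], see also [16]. For the Cramér–Lundberg model, [1] characterizes $V$ as a viscosity solution, approximates it using finitely many rates, and computes free boundaries in examples.

More is known for Brownian motion. In [2] a candidate curve is derived by calculus of variations and shown to be optimal for $c$ close to $\bar c$. Guan and Xu [8] then proved, under the assumption $\bar c\le\mu$, that a smooth increasing curve is optimal for all $c$. They point out that downward jumps would require a more involved treatment. Drawdown constraints are studied in [3, 7], and ratcheting with resets in [15]. Recently, Guan and Xu [9] obtained an optimal ratcheting strategy in a Cramér–Lundberg model in which ruin is excluded by compulsory capital injections, so that the control problem is concave. For the original problem (1.1) with jumps, the structure of the optimal strategy has, to our knowledge, remained open.

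We show that a curve strategy is optimal in each of the following cases:

* $\bar c\le\mu$, for every completely monotone $\nu$ and every $\sigma\geq 0$;
* $\bar c<p$, for the Cramér–Lundberg model with exponential claims.

More precisely, we construct a continuous non-decreasing function $\ell$ such that
$$
C^*_t=c\vee\ell\Big(\sup_{s\le t}X^{C^*}_s\Big) \tag{1.2}
$$
is optimal. The first case is the Lévy counterpart of the theorem in [8], under the same restriction on $\bar c$.

The starting point is the method of Albrecher, Azcue and Muler [3] (see also [2]). Below the curve, the value function is written with one unknown coefficient depending on $c$. The condition $\partial_cV=0$ on the curve gives a differential equation for this coefficient, to be solved backwards from $\bar c$. Varying the curve then leads to smooth pasting. As in [8], we work mostly with $-\partial_cV$, and we use Loeffen's decomposition of the scale function [13]. What has to be added is the global existence and monotonicity of the curve in the presence of jumps, and a non-local verification inequality that has no Brownian analogue.

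Section 2 explains this inequality informally. Section 3 collects results on scale functions, and Section 4 states the Hamilton–Jacobi–Bellman (HJB) equation. In Section 5 we construct the curve for every $\bar c<p$. Section 6 establishes a skewness property of exit times, from which the main result, Theorem 7.1, follows in Section 7. Section 8 concludes, and a technical lemma is proved in the appendix.

## 2. Some intuition on the effect of the claims

This section is only motivation and is not used in the proofs. Suppose that at surplus $x$ the strategy (1.2) asks for an increase from $c$ to $\ell=\ell(x)$, and consider waiting for a short time instead. Each unit that is retained is worth $\partial_xV$ rather than $1$. On the other hand, if a claim arrives in the meantime, the company is better off with the lower rate. So the immediate increase can only be optimal if
$$
\int_0^x\big[V(y,c)-V(y,\ell)\big]\nu(x-y)\,dy\;\le\;(\ell-c)\big(1-\partial_xV(x,\ell)\big). \tag{2.1}
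$$
For Brownian motion the left-hand side vanishes. For $\sigma=0$, smooth pasting forces the two sides to agree to first order in $\ell-c$, which leaves no room for rough estimates.

Let $u=-\partial_cV$ be the marginal cost of raising the rate. Then (2.1) would follow if $u(y,c)$ were increasing in $c$, but in general this fails for small $y$. Since $\nu(x-y)$ increases in $y$, it is enough that the tail integrals $\int_y^\infty u(x,c)dx$ increase in $c$. We will prove this when the drift $\mu-c$ is non-negative.

## 3. Basic results

All functions of the surplus are set to zero on $(-\infty,0)$, and $*$ denotes convolution. For $c<p$ put $\psi_c(\theta)=\psi(\theta)-c\theta$, and let $\Phi_c>0$ solve $\psi_c(\Phi_c)=q$. The scale function $W_c$ is the continuous, strictly increasing function on $[0,\infty)$ with Laplace transform $1/(\psi_c(\theta)-q)$. It satisfies $W_c(0)=1/(p-c)$. We omit the index $c$ when it is fixed, and write
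$$
\overline W(x)=\int_0^xW(y)dy,\qquad \eta=\overline W/W,\qquad dW=W(0)\delta_0+W'(y)dy .
$$

Let $X_t-ct$ start at $y\in[0,b]$, and let $\tau_0$ and $\tau_b$ be its first passage times below $0$ and above $b$. By [10, Theorem 8.1],
$$
\mathbb E\big[e^{-q\tau_b};\tau_b<\tau_0\big]=\frac{W(y)}{W(b)},\qquad 
\mathbb E\int_0^{\tau_0\wedge\tau_b}e^{-qt}dt=T_b(y):=\eta(b)W(y)-\overline W(y), \tag{3.1}
$$
$$
\mathbb E\int_0^{\tau_0}e^{-qt}dt=\frac{W(y)}{\Phi}-\overline W(y). \tag{3.2}
$$
We put $T_b=0$ on $(b,\infty)$. Since $\nu$ is completely monotone,
$$
W(x)=\frac{e^{\Phi x}}{\psi_c'(\Phi)}-\omega(x),\qquad x>0, \tag{3.3}
$$
with a completely monotone function $\omega$, see [13] or [11, Section 2]. Hence
$$
j:=W'-\Phi W=\Phi\omega-\omega'
$$
is completely monotone. It is integrable by (3.2), so $\omega(\infty)=0$. Also $\omega\not\equiv0$, because $\psi$ is not affine. Therefore $\omega$, $j$ and all their derivatives have no zeros.

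Call $\varphi$ *regular* if it is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, where $C^1$ suffices if $p<\infty$. For such $\varphi$ and $x>0$, define
$$
\mathcal A^c\varphi(x)=\frac{\sigma^2}{2}\varphi''(x)+(\mu-c)\varphi'(x)-q\varphi(x)+\int_0^\infty\big[\varphi(x-y)-\varphi(x)+y\varphi'(x)\big]\nu(y)dy .
$$
This is a continuous function of $x>0$. Let $\mathcal C$ be the set of functions that are continuous on $(0,\infty)$ and integrable near $0$. The following lemma is proved in the appendix.

**Lemma 3.1.**

(a) *$W_c(x)$ and $\overline W_c(x)$ are infinitely differentiable in $(x,c)\in(0,\infty)\times(-\infty,p)$.*

(b) *On each interval $[0,x]$, the measure $dW_c$ is an analytic function of $c$ in total variation norm, and $\partial_c\,dW_c=dW_c*dW_c$.*

(c) *If $\kappa\in\mathbb R$, $f\in\mathcal C$ and $\varphi=\kappa W+W*f$ is regular, then $\mathcal A^c\varphi=f$. If $\varphi$ is regular and vanishes near $0$, then $\varphi=W*\mathcal A^c\varphi$.*

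The optimal curve will be described through a family of averages. For $0\le y<x$ let
$$
h(x,y)=W'(x-y)-\frac{W'(x)}{W(x)}W(x-y)=j(x-y)-\frac{j(x)}{W(x)}W(x-y).
$$
Then $h(x,0)=0$ and $\partial_yh>0$. For $f\in\mathcal C$ define
$$
\mathcal Mf(x)=\frac{1}{N(x)}\Big(W(0)f(x)+\int_0^xf(y)h(x,y)dy\Big),\qquad N(x)=W(0)+\int_0^xh(x,y)dy .
$$
Direct differentiation gives $N=W\eta'$, so that $\eta'>0$, and
$$
\Big(\frac{W*f}{W}\Big)'=\eta'\,\mathcal Mf . \tag{3.4}
$$

**Lemma 3.2.** *Let $f\in\mathcal C$ be non-increasing and non-constant on $(0,x]$, and let $\mathcal Mf$ be differentiable at $x$. Then $(\mathcal Mf)'(x)<0$.*

*Proof.* We have $N=W-\Phi\overline W-j\eta$ and $\eta'=1-\eta W'/W<1$. Hence $N'=j(1-\eta')-j'\eta>0$. Moreover, since $j'$ is negative and increasing,
$$
\partial_xh(x,y)=j'(x-y)-j'(x)\frac{W(x-y)}{W(x)}-\frac{j(x)}{W(x)}h(x,y)\le0 .
$$
Let $Q(t,b)\in[0,1]$ be the weight that the average at $t$ gives to $(0,b)$. It equals $1$ for $t<b$. For $t>b$ it equals $\int_0^bh(t,y)dy/N(t)$, and so $\partial_tQ(t,b)<0$.

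Let $\xi=-df$ on $(0,x)$, which is a non-zero positive measure without atoms. Then $\mathcal Mf(t)=f(x)+\int Q(t,b)\xi(db)$ for $t\le x$. Fatou's lemma, applied to the left difference quotients at $x$, gives $-(\mathcal Mf)'(x)\ge\int-\partial_tQ(x,b)\,\xi(db)>0$. $\blacksquare$

## 4. The Hamilton–Jacobi–Bellman equation

Put $\mathcal L^c\varphi=\mathcal A^c\varphi+c$. As in [1], the HJB equation of (1.1) is
$$
\max\{\mathcal L^cU(x,c),\,\partial_cU(x,c)\}=0,\qquad x>0,\ 0\le c\le\bar c. \tag{4.1}
$$
At $c=\bar c$ there is only one strategy. By (3.2), its value is
$$
v(x):=V(x,\bar c)=\frac{\bar c}{\Phi_{\bar c}}W_{\bar c}(x)-\bar c\,\overline W_{\bar c}(x).
$$
Its derivative $v'=\bar c\,j_{\bar c}/\Phi_{\bar c}$ decreases strictly to $0$. We will not need viscosity solutions, only the following standard bound.

**Proposition 4.1.** *Let $U\ge0$ be bounded and continuous on $[0,\infty)\times[0,\bar c]$ and of class $C^{2,1}$ for $x>0$. If $\mathcal L^cU\le0$ and $\partial_cU\le0$ for $x>0$, then $V\le U$.*

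*Proof.* Take a strategy $C$ and $\varepsilon>0$. Before ruin, $X^C+\varepsilon$ stays in $[\varepsilon,\infty)$, where $U$ is $C^{2,1}$. Increments of $C$ can only decrease $U$. By Itô's formula and compensation of the jumps,
$$
e^{-q(t\wedge\tau)}U(X^C_{t\wedge\tau}+\varepsilon,C_{t\wedge\tau})+\int_0^{t\wedge\tau}e^{-qs}C_sds
$$
is a non-negative local supermartingale. Hence $J(x;C)\le U(x+\varepsilon,C_0)\le U(x+\varepsilon,c)$. Now let $\varepsilon\to0$. $\blacksquare$

## 5. Curve strategies and the optimal curve

For $a>0$ and $c\in[0,\bar c]$, the function
$$
H(x;a,c)=aW_c(x)-c\,\overline W_c(x)
$$
solves $\mathcal L^cH=0$. Primes on functions of $(x;a,c)$ denote derivatives in $x$. Put $f=H'-1$. By Lemma 3.1(b), the derivative of $H$ in $c$ for fixed $a$ is
$$
P=dW*H-\overline W=H(0)W+W*f . \tag{5.1}
$$
We define
$$
K(x;a,c)=\frac{P(x;a,c)}{W_c(x)},\qquad G(x;a,c)=\mathcal Mf(x).
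$$
By (3.4), $K'=\eta'G$, so both functions are infinitely differentiable in $(x,a,c)$ for $x>0$. From (5.1) we also get $K(0+)=H(0)\ge0$ and $K(x)\le aW(x)$.

We now follow [3]. If the rate is raised along a curve $x=\zeta(c)$, the value below the curve should be $H(x;a(c),c)$, and its total derivative in $c$ should vanish on the curve. This means $a'(c)=-K(\zeta(c);a(c),c)$. Since $a(\bar c)$ is given and $a(c)$ should be large, we choose $\zeta(c)$ as a local maximum point of $K$. This leads to the system
$$
a'=-K(\zeta;a,c),\qquad G(\zeta;a,c)=0,\qquad G'(\zeta;a,c)<0,\qquad a(\bar c)=\bar c/\Phi_{\bar c}. \tag{5.2}
$$
The next lemma shows that there is at most one candidate for $\zeta$.

**Lemma 5.1.** *For each $(a,c)$ there is $x_1\in[0,\infty]$ such that $G'<0$ on $(0,x_1)$ and $G'>0$ on $(x_1,\infty)$.*

*Proof.* By (3.3),
$$
f(x)=\frac{a\Phi-c}{\psi_c'(\Phi)}e^{\Phi x}+c\,\omega(x)-a\,\omega'(x)-1 .
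$$
If $a\Phi\le c$, then $f$ is strictly decreasing, and otherwise it is strictly convex. When $f$ is monotone, the result follows from Lemma 3.2 applied to $f$ or $-f$. In the remaining case $f$ is strictly convex and decreasing near $0$, so $G'<0$ near $0$. If $G'$ has no zero, we are done. Otherwise let $x_1$ be its first zero, put $\gamma=G(x_1)$, and define
$$
\varphi(x)=W(x)\int_x^{x_1}(G-\gamma)\,d\eta .
$$
By (3.4), $\varphi=\kappa W-W*(f-\gamma)$ for a constant $\kappa$, so $\mathcal A^c\varphi=\gamma-f$. Moreover $\varphi\ge0$ on $[0,x_1]$, and $\varphi,\varphi',\varphi''$ vanish at $x_1$. It follows that $\varphi'''(x_1)\le0$. Hence
$$
\varphi(x_1+t)\le \text{const}\cdot t^4\quad\text{for small }t>0. \tag{5.3}
$$

The function $\varphi_1=\varphi\,1_{(x_1,\infty)}$ is $C^2$. Therefore $E=-\mathcal A^c\varphi_1$ is continuous, vanishes on $(0,x_1]$, and satisfies $\varphi_1=-W*E$. For $x>x_1$,
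$$
E(x)=f(x)-\gamma+\int_0^{x_1}\varphi(y)\nu(x-y)dy,
$$
which is strictly convex because $\nu$ is convex.

Suppose that $E'(x_1+)<0$. Then, for some $\varepsilon>0$ and all small $t$, we have $E(x_1+t)\le-\varepsilon t$ and, by (3.3), $W(t)\ge\varepsilon t$. This gives $\varphi(x_1+t)\ge\varepsilon^2t^3/6$, contradicting (5.3). So $E$ is strictly increasing on $[x_1,\infty)$. By (3.4), $G-\gamma=\mathcal ME$ on $(x_1,\infty)$, and Lemma 3.2 gives $G'>0$ there. $\blacksquare$

Given a solution of (5.2), we write
$$
H(x,c)=H(x;a(c),c),\qquad u(x,c)=-\partial_cH(x,c).
$$
We now show that the solution exists until the curve meets one of the axes.

**Proposition 5.2.** *Assume $v'(0+)>1$. There are $c_0\in[0,\bar c)$ and continuous functions $a,\zeta$ on $[c_0,\bar c]$ such that $\zeta>0$ on $(c_0,\bar c]$, and $c_0=0$ or $\zeta(c_0)=0$. On $I=\{c:\zeta(c)>0\}$ they are infinitely differentiable and form the unique solution of (5.2). For $c\in I$,*
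$$
u(\cdot,c)>0\ \text{ on }(0,\zeta(c)),\qquad u=\partial_xu=0<\partial_{xx}u\ \text{ at }(\zeta(c),c), \tag{5.4}
$$
*and*
$$
\zeta'(c)=\frac{2}{\partial_{xx}u(\zeta(c),c)}\int_0^{\zeta(c)}u(y,c)\,\partial_yh(\zeta(c),y)\,dy>0 . \tag{5.5}
$$

*Proof.* Let $\mathcal O$ be the set of $(a,c)\in(0,\infty)\times[0,\bar c]$ for which $G$ has a zero $z$ with $G'(z)<0$. By Lemma 5.1 this zero is unique, and $G'<0<G$ on $(0,z)$. By the implicit function theorem, $\mathcal O$ is relatively open and $z(a,c)$ is smooth.

We first check that $(\bar c/\Phi_{\bar c},\bar c)\in\mathcal O$. At this point $f=v'-1$ decreases strictly from $f(0+)>0$ to $-1$. Hence $G'<0$ everywhere, and $G>0$ near $0$. Take $b$ with $f(b)<0$. For $x>b$,
$$
N(x)G(x)\le f(b)N(x)+j(x-b)\int_0^b\big(f(y)-f(b)\big)dy .
$$
This is negative for large $x$, since $N$ increases and $j(\infty)=0$.

So the equation $a'=-K(z(a,c);a,c)$ with $a(\bar c)=\bar c/\Phi_{\bar c}$ has a unique maximal solution in $\mathcal O$. It is defined either on $I=[0,\bar c]$, in which case we put $c_0=0$, or on $I=(c_0,\bar c]$ for some $c_0\ge0$. Put $\zeta(c)=z(a(c),c)$. Then
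$$
u(x,c)=-a'W(x)-P(x)=W(x)\big(K(\zeta)-K(x)\big)=W(x)\int_x^{\zeta}G\,d\eta . \tag{5.6}
$$
This proves (5.4), with $\partial_{xx}u(\zeta,c)=-N(\zeta)G'(\zeta)$.

Next we prove (5.5). Write $k(x,c)=K(x;a(c),c)$ and $g(x,c)=G(x;a(c),c)$. By (5.1) and Lemma 3.1(b), the total derivative of $P$ in $c$ is $dW*(P-u)$. Inserting $P=-a'W-u$, we find
$$
\partial_ck=-2\,\frac{dW*u}{W}+u\,\frac{dW*W}{W^2}. \tag{5.7}
$$
We differentiate this in $x$ at $x=\zeta(c)$. The left-hand side gives $\eta'\partial_cg$, because $\partial_xk=\eta'g$ and $g=0$ there. The last term gives nothing, because $u$ has a double zero. Since $dW*u=u(0)W+W*\partial_xu$, formula (3.4) and an integration by parts yield
$$
\partial_cg(\zeta,c)=-2\mathcal M(\partial_xu)(\zeta)=\frac{2}{N(\zeta)}\int_0^\zeta u(y,c)\,\partial_yh(\zeta,y)dy>0 . \tag{5.8}
$$
The boundary terms vanish because $h(\zeta,0)=0$, $u(\zeta-t,c)=O(t^2)$ and $t\,h(\zeta,\zeta-t)\le t\,j(t)\to0$. Now (5.5) follows from $g(\zeta(c),c)=0$.

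It remains to treat the left endpoint when $I=(c_0,\bar c]$. Since $K$ increases on $(0,\zeta)$, we have $0<-a'\le aW_c(\zeta(\bar c))$. By Gronwall's lemma, $a$ has a limit $a(c_0)\in(0,\infty)$. By (5.5), $\zeta$ has a limit $z_0\ge0$, and we must show that $z_0=0$.

Suppose that $z_0>0$. Then $a$ is $C^1$ on $[c_0,\bar c]$, $g(z_0,c_0)=0$ and $\partial_xg(z_0,c_0)\le0$. By maximality $(a(c_0),c_0)\notin\mathcal O$, so $\partial_xg(z_0,c_0)=0$. Lemma 5.1 then shows that $g(x,c_0)>0$ for all $x\ne z_0$. The derivation of (5.6)–(5.8) used only that $a$ is $C^1$, that $a'=-K(\zeta)$, and that $G(\zeta)=0<G$ on $(0,\zeta)$. It therefore applies at $c_0$, and so $\partial_cg>0$ near $(z_0,c_0)$. For $c$ slightly larger than $c_0$ we obtain
$$
0=g(\zeta(c),c)>g(\zeta(c),c_0)\ge0,
$$
which is a contradiction. $\blacksquare$

If $v'(0+)\le1$, we put $c_0=\bar c$, $\zeta(\bar c)=0$, $a(\bar c)=\bar c/\Phi_{\bar c}$ and $I=\emptyset$. In both cases we define
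$$
\ell(x)=\begin{cases}c_0,&0\le x\le\zeta(c_0),\\ \zeta^{-1}(x),&\zeta(c_0)<x<\zeta(\bar c),\\ \bar c,&x\ge\zeta(\bar c),\end{cases}
\qquad\qquad U(x,c)=H\big(x,c\vee\ell(x)\big). \tag{5.9}
$$
Let $u_+(x,c)=u(x,c)$ if $c\in I$ and $0\le x<\zeta(c)$, and $u_+(x,c)=0$ otherwise. Then
$$
U(x,c)=v(x)+\int_c^{\bar c}u_+(x,s)\,ds . \tag{5.10}
$$

**Proposition 5.3.** *The function $U$ is non-negative, bounded and continuous on $[0,\infty)\times[0,\bar c]$. For $x>0$ it is $C^{2,1}$ and satisfies*
$$
\partial_cU\le0,\qquad \partial_cU(x,c)=0\ \text{ if } c\notin I \text{ or } x\ge\zeta(c),\qquad \mathcal L^cU(x,c)=0\ \text{ if }c\ge\ell(x).
$$
*For $x>0$, (1.2) defines a unique strategy $C^*$, and $J(x;C^*)=U(x,c)$.*

*Proof.* The first claim follows from (5.9) and (5.10), since $U=v$ for $x\ge\zeta(\bar c)$. The function $\partial_cU=-u_+$ is continuous for $x>0$. For $x$ in a compact subset of $(0,\infty)$, only $s$ in a compact subset of $I$ contribute to (5.10). By (5.4) we may differentiate twice under the integral, which gives
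$$
\partial_xU(x,c)=(\partial_xH)(x,c\vee\ell(x)),\qquad \partial_{xx}U(x,c)=(\partial_{xx}H)(x,c\vee\ell(x)). \tag{5.11}
$$
Both are continuous. If $c\ge\ell(x)$, then $U(\cdot,c)=H(\cdot,c)$ on $[0,x]$, and so $\mathcal L^cU(x,c)=0$.

Let $x>0$. By (5.5), $\ell$ is Lipschitz on $[x,\infty)$. Picard iteration therefore gives a unique adapted solution of
$$
Y_t=X_t-\int_0^t c\vee\ell\Big(\sup_{r\le s}Y_r\Big)ds .
$$
Since $Y$ has no upward jumps, the corresponding $C^*$ is continuous. It satisfies $C^*_t\ge\ell(Y_t)$, and it increases only when $Y_t=\zeta(C^*_t)$. Also $U(x,C_0^*)=U(x,c)$.

Put $t_0=0$, $s_n=\inf\{t\ge t_{n-1}:Y_t<x/2\}$ and $t_n=\inf\{t\ge s_n:Y_t>x\}$. Consider the bounded process
$$
Z_t=e^{-qt}U(Y_t,C_t^*)1_{\{t<\tau\}}+\int_0^{t\wedge\tau}e^{-qs}C^*_sds .
$$
By Itô's formula, $\mathbb EZ_{s_n}=\mathbb EZ_{t_{n-1}}$. On $[s_n,t_n]$ the rate is a constant $c'\ge\ell(x)$. For $0\le y\le x$,
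$$
U(y,c')=H(y,c')=c'\,T_x(y)+\frac{W(y)}{W(x)}U(x,c'),
$$
where $T_x$ and $W$ correspond to the rate $c'$. So (3.1) and the strong Markov property give $\mathbb EZ_{t_n}=\mathbb EZ_{s_n}$. Since $Y$ is càdlàg, $t_n\to\infty$, and therefore $U(x,c)=\lim_n\mathbb EZ_{t_n}=J(x;C^*)$. $\blacksquare$

## 6. A skewness property of exit times

For $z\geq 0$ let
$$
\mu(z)=\mu+\int_z^\infty y\nu(y)dy\ \ge\ \mu
$$
be the mean income when claims larger than $z$ are ignored. The next lemma says that, if $c\le\mu(z)$, the discounted exit time $T_z$ leans towards the left end of $[0,z]$. For Brownian motion with $c=\mu$, the function $T_z$ is symmetric and equality holds.

**Lemma 6.1.** *Let $z>0$. The function $T=T_z$ is concave on $[0,z]$. If $c\le\mu(z)$, then*
$$
\int_0^zT(y)\,T'(z-y)\,dy\le0 .
$$

*Proof.* We have $\Phi\eta(z)<1$, because $W(z)-\Phi\overline W(z)=W(0)+\int_0^z j(y)dy>0$. By (3.3),
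$$
T'(y)=\omega(y)-\eta(z)\omega'(y)-\frac{1-\Phi\eta(z)}{\psi'_c(\Phi)}e^{\Phi y}. \tag{6.1}
$$
This is a completely monotone function minus a positive multiple of $e^{\Phi y}$, so $T$ is concave.

In this proof we extend $T$ to $[0,\infty)$ by the formula $\eta(z)W-\overline W$, and put $\Theta=T*T$. Since $T(z)=0$, the integral in the statement equals $\Theta'(z)$. Suppose that $\Theta'(z)>0$. We show first that the centre of mass of $T$ on $[0,z]$ is then at most $z/2$, and second that this forces $\Theta'(z)\le0$.

The first step rests on an identity of Rellich–Pohozaev type. The Laplace transform of $T$ is $\widehat T=(\eta(z)-1/\theta)/(\psi_c-q)$. Differentiating in $\theta$ gives
$$
\psi_c'\,\widehat T^{\,2}=-\Big(\eta(z)-\frac1\theta\Big)\widehat T'+\frac{\widehat T}{\theta^2}.
$$
The right-hand side is the transform of $\eta(z)xT(x)+\int_0^x(x-2y)T(y)dy$. On the left-hand side,
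$$
\psi_c'(\theta)=\mu-c+\sigma^2\theta+\int_0^\infty(1-e^{-\theta y})y\nu(y)dy,
$$
and $\Theta\in C^1[0,\infty)$ with $\Theta(0)=0$. Both sides are thus transforms of continuous functions. Inverting and evaluating at $x=z$, we obtain
$$
\int_0^z(z-2y)T(y)dy=(\mu(z)-c)\Theta(z)+\sigma^2\Theta'(z)+\int_0^z\big[\Theta(z)-\Theta(z-y)\big]y\nu(y)dy . \tag{6.2}
$$
On $(0,z]$, $\Theta$ is the self-convolution of the log-concave function $T1_{[0,z]}$, so it is log-concave. Hence $\Theta'(z)>0$ implies that $\Theta$ increases on $[0,z]$, and (6.2) is non-negative.

For the second step, let $0\le s<z/2$ and put
$$
n_0(s)=T(\tfrac z2-s)-T(\tfrac z2+s),\qquad n_1(s)=T'(\tfrac z2-s)-T'(\tfrac z2+s).
$$
Splitting the integrals at $z/2$ gives
$$
\int_0^z(z-2y)T(y)dy=2\int_0^{z/2}s\,n_0(s)ds,\qquad -\Theta'(z)=\frac{T(0)^2}{2}+\int_0^{z/2}n_0(s)n_1(s)ds . \tag{6.3}
$$
By (6.1) and Bernstein's theorem, there are $\alpha>0$ and a positive measure $\rho$ on $[0,\infty)$ such that
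$$
n_1(s)=\alpha\sinh(\Phi s)+\int\sinh(rs)\rho(dr),\qquad
n_0(s)=\sum_{i\ge0}\Big(\alpha-\int(r/\Phi)^{2i}\rho(dr)\Big)\frac{\Phi^{2i}s^{2i+1}}{(2i+1)!}.
$$
Thus $n_1(s)/s$ is positive and increasing. The bracket in the series is a concave sequence in $i$, so its signs follow the pattern $(-,+,-)$, where blocks may be empty.

We claim that there are no $s_1<s_2$ with $n_0(s_1)>0>n_0(s_2)$. Otherwise increase $\alpha$ slightly in the series. Since $n_0(z/2-)=T(0)\ge0$, the new series is positive at $s_1$, negative at $s_2$ and positive near $z/2$. By Descartes' rule for power series [14, Part V, Chapter 1], the number of its zeros in $(0,z/2)$ is at most the number of sign changes of its coefficients. So all three blocks are non-empty. But then the series is negative near $0$ and has at least three zeros, which contradicts the same rule.

Hence there is $s_0\in[0,z/2]$ with $n_0\le0$ on $(0,s_0)$ and $n_0\ge0$ on $(s_0,z/2)$. Since $\int s\,n_0\,ds\ge0$ and $n_1(s)/s$ is positive and increasing, it follows that $\int n_0n_1\,ds\ge0$. By (6.3), $\Theta'(z)\le0$, which is the desired contradiction. $\blacksquare$

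We need the following stronger form of this inequality.

**Lemma 6.2.** *Let $0<b\le z$ and $c\le\mu(z)$. Put*
$$
\kappa=\frac{(dW*T_b)(z)}{W(z)},\qquad \Omega_b=W*T_b-\kappa\overline W .
$$
*Then $\Omega_b(y)\le\Omega_b(z)$ for all $y\in[0,z]$.*

*Proof.* Write $\Omega=\Omega_b$. We have $\Omega(0)=0$ and $\Omega'=dW*(T_b-\kappa)$, so $\Omega'(z)=0$. If $p=\infty$, then $\Omega''=W'*T_b'-\kappa W'$. This is continuous on $(0,\infty)$, since $W'$ and $T_b'$ are integrable near $0$ and locally bounded on $(0,\infty)$. Thus $\Omega$ is regular in all cases, and $\mathcal A^c\Omega=T_b-\kappa$.

We first show that $\Omega(z)\ge0$. Since $T_b(z)=0$,
$$
\Omega(z)=-\int_0^zT_b(y)\,T_z'(z-y)dy .
$$
The ratio
$$
\frac{T_b(y)}{T_z(y)}=\frac{(\eta(b)-\eta(y))^+}{\eta(z)-\eta(y)}
$$
is non-negative and non-increasing on $(0,z)$. By concavity of $T_z$, the function $-T_z(y)T_z'(z-y)$ changes sign at most once, from positive to negative. Its integral is non-negative by Lemma 6.1. Multiplying it by the ratio therefore gives $\Omega(z)\ge0$.

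Suppose now that the maximum of $\Omega$ on $[0,z]$ is attained at $y_1$ and that $\Omega(y_1)>\Omega(z)$. Then $\Omega(y_1)>0$ and $0<y_1<z$. Let $y_2\in(y_1,z]$ be a minimum point of $\Omega$ on $[y_1,z]$. Both points are critical points, and $\Omega''(y_1)\le0\le\Omega''(y_2)$ if $\sigma>0$. At a critical point $x$,
$$
\mathcal A^c\Omega(x)=\frac{\sigma^2}{2}\Omega''(x)-q\Omega(x)+\int_{-\infty}^x\big[\Omega(y)-\Omega(x)\big]\nu(x-y)dy .
$$
In particular $\mathcal A^c\Omega(y_1)<0$. Since $\nu$ is non-increasing, we have for $y<y_1$
$$
[\Omega(y)-\Omega(y_2)]\,\nu(y_2-y)\ \ge\ [\Omega(y)-\Omega(y_1)]\,\nu(y_2-y)\ \ge\ [\Omega(y)-\Omega(y_1)]\,\nu(y_1-y).
$$
Also $\Omega\ge\Omega(y_2)$ on $[y_1,y_2]$. Together with $q>0$, this gives $\mathcal A^c\Omega(y_2)>\mathcal A^c\Omega(y_1)$.

We have shown that $T_b(y_1)<\kappa$ and $T_b(y_1)<T_b(y_2)$. The function $T_b$ is unimodal on $[0,\infty)$ by Lemma 6.1, so $T_b\le T_b(y_1)<\kappa$ on $[0,y_1]$. Then $\Omega'(y_1)=\big(dW*(T_b-\kappa)\big)(y_1)<0$, which is a contradiction. $\blacksquare$

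We can now prove the monotonicity announced in Section 2. The proof writes $u$ as a mixture of exit times, in the spirit of the index representations of optimal stopping theory.

**Proposition 6.3.** *If $\bar c\le\mu(\zeta(\bar c))$, then*
$$
S(y,c)=\int_y^\infty u_+(x,c)dx
$$
*is non-decreasing in $c\in[0,\bar c]$ for each $y\ge0$.*

*Proof.* The function $S(y,\cdot)$ is non-negative. It vanishes outside $\{c\in I:\zeta(c)>y\}$, which is either empty or an interval ending at $\bar c$. Take $c$ in this interval and put $z=\zeta(c)$. Then $c\le\bar c\le\mu(\zeta(\bar c))\le\mu(z)$. By (5.4),
$$
\partial_cS(y,c)=\int_y^z\partial_cu(x,c)dx .
$$
From $u=-W(a'+k)$ and (5.7) we get $\partial_cu=-a''W+2\,dW*u$. Differentiating $u(\zeta(c),c)=0$ and using (5.4) gives $\partial_cu(z,c)=0$. Hence
$$
\partial_cu=2\Big(dW*u-\frac{(dW*u)(z)}{W(z)}\,W\Big). \tag{6.4}
$$
An integration by parts in (5.6), with $G(z)=0$, shows that
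$$
u(x,c)=\int_0^zT_b(x)\,\big(-G'(b)\big)db\qquad\text{for }0<x\le z,
$$
where $-G'>0$ by Lemma 5.1. We insert this into (6.4) and apply Tonelli's theorem to each term. By Lemma 6.2,
$$
\partial_cS(y,c)=2\int_0^z\big[\Omega_b(z)-\Omega_b(y)\big]\big(-G'(b)\big)db\ge0 .\qquad\blacksquare
$$

## 7. Optimal strategies

**Theorem 7.1.** *Let $\nu$ be completely monotone and $0<\bar c<p$. Assume that one of the following holds:*

(i) *$\bar c\le\mu$, or more generally $\bar c\le\mu+\int_{\zeta(\bar c)}^\infty y\nu(y)dy$;*

(ii) *$\sigma=0$ and $\nu(y)=\lambda\beta e^{-\beta y}$ with $\lambda,\beta>0$.*

*Let $a$ and $\ell$ be given by (5.2) and (5.9). Then, for all $x\ge0$ and $c\in[0,\bar c]$,*
$$
V(x,c)=a(s)W_s(x)-s\,\overline W_s(x),\qquad\text{where } s=c\vee\ell(x).
$$
*For $x>0$, the function $V$ is a $C^{2,1}$ solution of the HJB equation (4.1), and the curve strategy (1.2) is optimal. If $v'(0+)\le1$, this strategy always pays $\bar c$. Otherwise the free boundary $\zeta$ is infinitely differentiable with $\zeta'>0$ wherever it is positive.*

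*Proof.* We show that $\mathcal L^cU\le0$ for $x>0$. By Proposition 5.3 we may assume $c<\ell=\ell(x)$. Then $x>\zeta(c_0)$, since $c_0=0$ whenever $\zeta(c_0)>0$. For $s\le\ell(x)$ put
$$
m(x)=1-(\partial_xH)(x,\ell(x)),\qquad R(x,s)=\int_0^xu_+(y,s)\,\nu(x-y)dy\ge0 .
$$
The functions $U(\cdot,c)$ and $U(\cdot,\ell)$ agree at $x$, and by (5.11) so do their first two derivatives. Since $\mathcal L^\ell U(x,\ell)=0$, formula (5.10) gives
$$
\mathcal L^cU(x,c)=\int_c^{\ell}\big[R(x,s)-m(x)\big]ds . \tag{7.1}
$$
So it suffices to prove that
$$
R(x,s)\le m(x)\quad\text{for }s\le\ell(x). \tag{7.2}
$$
If $v'(0+)\le1$, then $R=0$ and $m=1-v'\ge0$, and (7.2) holds. Assume from now on that $v'(0+)>1$.

By (5.1) and (5.6), we have for $s\in I$
$$
\mathcal A^su(\cdot,s)=1-\partial_xH(\cdot,s). \tag{7.3}
$$
At $x=\zeta(s)$ this becomes, by (5.4),
$$
m(\zeta(s))=R(\zeta(s),s)+\frac{\sigma^2}{2}\partial_{xx}u(\zeta(s),s)\ge R(\zeta(s),s). \tag{7.4}
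$$
On $[\zeta(\bar c),\infty)$ the function $m=1-v'$ is increasing and $R(\cdot,\bar c)$ is non-increasing. Hence
$$
m(x)\ge R(x,\ell(x))\ge0\qquad\text{for all }x>\zeta(c_0). \tag{7.5}
$$

In case (i), note that $u_+(\cdot,s)$ vanishes on $[x,\infty)$ for $s\le\ell(x)$. By Tonelli's theorem,
$$
R(x,s)=\nu(x)S(0,s)+\int_0^xS(y,s)\,\big(-\nu'(x-y)\big)dy .
$$
This is non-decreasing in $s$ by Proposition 6.3, so (7.2) follows from (7.5).

In case (ii), equation (7.3) reads
$$
(p-s)\partial_xu-(\lambda+q)u+\lambda\beta\int_0^xu(y,s)e^{-\beta(x-y)}dy=1-\partial_xH .
$$
We apply $\partial_x+\beta$ and evaluate at $x=\zeta(s)$. By (5.11), $m'(x)=-(\partial_{xx}H)(x,\ell(x))$, so (5.4) yields
$$
(m'+\beta m)(\zeta(s))=(p-s)\,\partial_{xx}u(\zeta(s),s)>0 .
$$
On $[\zeta(\bar c),\infty)$ we have $m\ge0$ and $m'\ge0$. So $e^{\beta x}m(x)$ is non-decreasing on $(\zeta(c_0),\infty)$. For $s\in I$ with $s\le\ell(x)$, (7.4) then gives
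$$
R(x,s)=e^{-\beta(x-\zeta(s))}R(\zeta(s),s)\le e^{-\beta(x-\zeta(s))}m(\zeta(s))\le m(x).
$$
For $s\notin I$ we have $R(x,s)=0\le m(x)$. This proves (7.2).

Together with Proposition 5.3, we have shown that $U$ solves (4.1). Proposition 4.1 gives $V\le U$, and Proposition 5.3 gives $V=U=J(\cdot\,;C^*)$ for $x>0$.

Finally, let $x=0$. If $p=\infty$, then $U(0,c)=0\le V(0,c)$. If $p<\infty$, pay at rate $c$ until the surplus reaches $\varepsilon>0$ and continue optimally from there. By (3.1),
$$
V(0,c)\ge\frac{W_c(0)}{W_c(\varepsilon)}\,U(\varepsilon,c),
$$
and the right-hand side tends to $U(0,c)$ as $\varepsilon\to0$. $\blacksquare$

**Remark 7.1.** In case (ii), all functions in (5.2) are elementary. Indeed,
$$
W_c(x)=\frac{(\beta+\theta_1)e^{\theta_1x}-(\beta+\theta_2)e^{\theta_2x}}{(p-c)(\theta_1-\theta_2)},
$$
where $\theta_1=\Phi_c>0>\theta_2$ are the roots of $(p-c)\theta^2+((p-c)\beta-\lambda-q)\theta-q\beta=0$. The condition $v'(0+)>1$ for a non-trivial curve becomes
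$$
\Phi_{\bar c}<\frac{\bar c\,(\lambda+q)}{p\,(p-\bar c)} .
$$
By [11, Section 2], this is also the condition under which the optimal threshold without ratcheting is positive.

## 8. Conclusions

We have determined the optimal ratcheting strategy until ruin for Lévy risk processes with a completely monotone jump density when $\bar c\le\mu$. For the Cramér–Lundberg model with exponential claims, the result holds for all $\bar c<p$. In these cases the dividend rate is raised only at new records of the surplus, and the two-dimensional control problem reduces to the scalar equation (5.2).

Some cases are not settled here. For other completely monotone densities and ceilings $\bar c<p$ beyond the bound in Theorem 7.1(i), Section 5 still provides a smooth increasing curve and the value of its strategy. That strategy is optimal whenever (7.1) is non-positive, but we have not proved this inequality in general. Ceilings $\bar c\ge p$ are not covered either. Finally, the Gamma example in [1], where two free boundaries appear numerically, indicates that some assumption on the claims is needed. It would be interesting to know whether a log-convex density is enough.

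## 9. Appendix: Proof of Lemma 3.1

(a) By Bernstein's theorem, $\nu(y)=\int_{(0,\infty)}e^{-ry}\xi(dr)$ for a positive measure $\xi$. Therefore
$$
\frac{\psi_c(\theta)-q}{\theta}=\mu-c-\frac q\theta+B(\theta),\qquad B(\theta)=\frac{\sigma^2}{2}\theta+\int\frac{\theta}{\theta+r}\,\frac{\xi(dr)}{r^2},
$$
and $B$ is analytic on $\mathbb C\setminus(-\infty,0]$. In the sector $\Sigma=\{|\arg\theta|\le3\pi/4\}$,
$$
\frac{|\theta|}{|\theta|+r}\le\Big|\frac{\theta}{\theta+r}\Big|\le\frac{3|\theta|}{|\theta|+r},
$$
and the argument of $\theta/(\theta+r)$ lies between $0$ and $\arg\theta$.

Let $|\theta|\to\infty$ in $\Sigma$. If $p<\infty$, then $B(\theta)\to p-\mu$ by dominated convergence. If $p=\infty$, then $|B(\theta)|\ge\cos(3\pi/8)B(|\theta|)\to\infty$. So for $c$ in a compact subset of $(-\infty,p)$ there are $\theta_0,\varepsilon>0$ such that $|\psi_c(\theta)-q|\ge\varepsilon|\theta|$ on $\theta_0+\Sigma$. The Laplace inversion integral can thus be taken over the boundary $\Gamma$ of this set:
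$$
W_c(x)=\frac1{2\pi i}\int_\Gamma\frac{e^{\theta x}}{\psi_c(\theta)-q}\,d\theta,\qquad x>0 .
$$
The integrand and all its derivatives in $(x,c)$ decay exponentially along $\Gamma$, locally uniformly in $(x,c)$. The same argument, with an extra factor $1/\theta$, applies to $\overline W_c$.

(b) Comparing Laplace transforms gives $dW_s-dW_c=(s-c)\,dW_c*dW_s$. Hence
$$
dW_s=\sum_{n\ge0}(s-c)^n(dW_c)^{*(n+1)}
$$
on $[0,x]$. The series converges in total variation when $|s-c|\,W_c(x)<1$.

(c) On distributions supported in $[0,\infty)$, the operator $\mathcal A^c$ is the convolution with the distribution whose Laplace transform is $\psi_c-q$. Its inverse is therefore the convolution with $W$. For regular $\varphi$, the distribution $\mathcal A^c\varphi$ agrees on $(0,\infty)$ with the continuous function defined in Section 3. If $\varphi$ vanishes near $0$, the two agree on all of $\mathbb R$. Both claims follow. $\blacksquare$
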